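\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\H{{\mathbf{\overline{H}}}}
\def\R{{\mathbf{R}}}
\def\S{{\mathbf{S}}}
\def\sgn{\mathop{\mathrm{sgn}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{example}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title{Counting spherical quadrilaterals with three non-integer angles
by Sturm's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider spherical quadrilaterals with prescribed angles and conformal
modulus, such that exactly one angle is a multiple of $\pi$.
Eremenko, Gabrielov and Tarasov estimated their number from below by means of a
combinatorial classification and a deformation argument.
We give a short elementary proof of the same estimate.
It applies Sturm's method to the recurrence for the power series solutions
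of Heun's equation, after a suitable choice of the signs of two exponents.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\S$ be the Riemann sphere, and $\H$ the closed upper half-plane, including $\infty$.
A {\em circular quadrilateral} is given by four positively ordered points
$a_0,a_1,a_2,a_3$ of $\partial\H$, its {\em corners}, and a continuous
{\em developing map} $f:\H\to\S$. This map is holomorphic in the interior,
is locally injective away from the corners, and takes each {\em side}
$(a_j,a_{j+1})$ into a circle. Indices of the corners are read modulo $4$.
The quadrilateral is {\em spherical} when these circles are great circles.
Its interior angle at $a_j$ is denoted by $\pi\alpha_j$, and we refer to
$\alpha_j>0$ itself as the angle.

We normalize the corners by
$$a_3=0,\quad a_0=1,\quad a_1=\infty,\quad a_2=a<0.$$
Prescribing the conformal {\em modulus} then means prescribing $a$. Two spherical
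quadrilaterals with the same $a$ are {\em isometric} if their developing maps
differ by a rotation of $\S$. Quadrilaterals are always counted up to isometry.

Throughout the paper, $\alpha_3=n\geq 1$ is an integer, and
$\alpha_0,\alpha_1,\alpha_2$ are not integers. We write $[x]$ for the integer
part of $x$, and set
\begin{align*}
\Sigma&=\cos^2\pi\alpha_0+\cos^2\pi\alpha_1+\cos^2\pi\alpha_2
-2(-1)^n\cos\pi\alpha_0\cos\pi\alpha_1\cos\pi\alpha_2,\\
\delta&=\tfrac12\max\left(0,\,1+[\alpha_1]+n-[\alpha_0]-[\alpha_2]\right).
\end{align*}
The main theorem of Eremenko, Gabrielov and Tarasov \cite[Theorem 7.8]{EGT}
says that for every modulus there are at least
\begin{equation}\label{bound}
n-2\left[\min\left(\frac n2,\,\frac{1+[\alpha_1]}2,\,\frac\delta2\right)\right]
\end{equation}
spherical quadrilaterals with these angles. The angles are understood to
satisfy $\Sigma<1$. This condition comes from section 2 of \cite{EGT} and is not
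repeated in the statement there. It cannot be dropped: we will see that there are no
quadrilaterals when $\Sigma>1$, and none for all but finitely many moduli when $\Sigma=1$.

The proof in \cite{EGT}, the only one known to us, occupies sections 3--7 of that paper.
It lists all cell decompositions (nets) which the three great circles can induce on a
quadrilateral, arranges them in chains, and determines how each chain
degenerates at its ends. It also uses a lemma on extremal length and an enumeration
from \cite{EGT2}. The method of nets was later extended to generic quadrilaterals in \cite{G}.

An algebraic approach is also proposed in \cite[section 2]{EGT}. The accessory parameter
of Heun's equation is an eigenvalue of a Jacobi matrix, and the signature of an invariant
quadratic form bounds the number of real eigenvalues from below.
The authors show by an example that the resulting estimate can be weaker than (\ref{bound}).
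Our proof starts from their recurrence. The new observation is that the signature
depends on the signs given to the exponents at $a_0$ and $a_2$, although the quadrilaterals
do not, and that the inequality $\Sigma<1$ provides a choice of signs which
yields (\ref{bound}).

The other ingredients are known, and we include their short proofs.
Jacobi matrices, with the sign of an exponent chosen according to the angles,
were used in \cite{EGT2} for the case of two integer angles.
Signatures give lower estimates in real Schubert calculus in \cite{MT}.
Sturm sequences were applied to Heun's recurrence, with various choices of exponents,
in \cite{CKLT}, to prove that all roots of certain spectral polynomials are real.
A proof of the criterion $\Sigma<1$ by traces of monodromy matrices is
given in \cite[section 6]{ET}; our Gram determinant is a geometric form of that argument.
We do not recover the list of nets, and we do not address the conjecture of \cite{EGT} that
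(\ref{bound}) is exact.

The paper is arranged as follows. Section \ref{sec:equation} identifies the quadrilaterals with
the real zeros of a polynomial of degree $n$. Section \ref{sec:sturm} contains
the version of Sturm's theorem that we need, and section \ref{sec:count} proves
the estimate. Section \ref{sec:exceptional}, which is not used in the proof,
treats the case $\Sigma=1$.

\section{The accessory parameter and the condition on the angles}\label{sec:equation}

\noindent
{\bf 1.} Let $t=z-a_j$ be the local coordinate at a corner, with $t=-1/z$ at $\infty$.
We call a circular quadrilateral {\em admissible} if near each corner
\begin{equation}\label{local}
f=\phi_j\left(t^{\alpha_j}h_j(t)\right),
\end{equation}
where $\phi_j$ is a M\"obius transformation, and $h_j$ is holomorphic at $0$,
real for real $t$, and positive at $0$.
Spherical quadrilaterals are admissible. To see this, rotate $\S$ so that $f(a_j)=0$ and
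$f>0$ for small $t>0$, and apply the reflection principle to $f^{1/\alpha_j}$.

Fix any signs in $\beta_0=\pm\alpha_0$ and $\beta_2=\pm\alpha_2$, and put
\begin{equation}\label{uv}
s=\beta_0+\beta_2,\qquad u=\frac{n+s-\alpha_1}2,\qquad v=\frac{n+s+\alpha_1}2.
\end{equation}
Consider Heun's equation $Ly=\lambda y$, where
$$Ly=z(z-1)(z-a)\left\{y''+\left(\frac{1-n}z+\frac{1-\beta_0}{z-1}+
\frac{1-\beta_2}{z-a}\right)y'\right\}+(1-u)(1-v)zy.$$
Its exponents at $0,1,a,\infty$ are $(0,n)$, $(0,\beta_0)$, $(0,\beta_2)$ and
$(1-u,1-v)$. So the exponent differences are the given angles, whichever signs
were chosen. The next lemma is the classical correspondence of Schwarz.

\begin{lemma}\label{schwarz}
The developing maps of admissible quadrilaterals are exactly the ratios of two independent
solutions of $Ly=\lambda y$, where $\lambda$ is real and the solutions have no logarithms
at $0$. Two such maps have the same $\lambda$ if and only if they differ by a M\"obius
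transformation.
\end{lemma}

\noindent{\em Proof.}
By reflection and (\ref{local}), the Schwarzian derivative of an admissible map $f$ is a real
rational function. It is holomorphic away from the corners, and in the coordinate $t$ it
equals $(1-\alpha_j^2)/(2t^2)+O(1/t)$ at $a_j$. Any two functions with these properties differ
by a real multiple of $1/(z(z-1)(z-a))$. For real $\lambda$, the Schwarzian of a ratio of
solutions has the same properties, and it depends on $\lambda$ only through the summand
$-2\lambda/(z(z-1)(z-a))$. Thus $f$ is a ratio of solutions for exactly one real $\lambda$.

Conversely, for real $\lambda$ the equation has a real basis of solutions on each side.
So a ratio of solutions, which is locally injective away from the corners, maps each side
into a circle. The Frobenius series give (\ref{local}) at the non-integer corners.
At $0$, (\ref{local}) holds exactly when there are no logarithms. \hfill$\Box$

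\medskip\noindent
{\bf 2.} We use the standard description of disks by vectors, see \cite[Chapter 3]{B}.
Regard $\S$ as the unit sphere in $\R^3$. The disk $\{x\in\S: x\cdot\xi>\tau\}$, where
$|\xi|^2-\tau^2=1$, is represented by the unit vector $(\xi,\tau)$ of Minkowski space with the
product $\langle(\xi,\tau),(\xi',\tau')\rangle=\xi\cdot\xi'-\tau\tau'$.
Hemispheres correspond to the vectors orthogonal to the $\tau$-axis.
The M\"obius group acts as the identity component of the Lorentz group. It is transitive on
timelike lines, and the stabilizer of the $\tau$-axis is the group of rotations of $\S$.
For two half-planes bounded by lines through $0$, the product of their vectors equals the
Euclidean product of their inward unit normals.

\begin{prop}\label{gram}
If a spherical quadrilateral with the given angles exists, then $\Sigma\leq1$.
If $\Sigma<1$ and $f$ is admissible, then $\phi\circ f$ is spherical for some
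M\"obius transformation $\phi$, and $\phi$ is unique up to a rotation of $\S$.
\end{prop}

\noindent{\em Proof.}
Let $f$ be admissible. The circle containing the image of the side $(a_j,a_{j+1})$ bounds two
disks. Let $e_j$ be the vector of the one into which $f$ maps the interior points close to this
side. For the map $t^{\alpha_j}h_j(t)$, the disks of the sides $t>0$ and $t<0$ are half-planes with
inward normals $i$ and $-ie^{\pi i\alpha_j}$. Therefore
$$\langle e_{j-1},e_j\rangle=-\cos\pi\alpha_j,\qquad e_3=(-1)^{n-1}e_2,$$
and the Gram matrix of $e_0,e_1,e_2$ is
$$\begin{pmatrix}
1&-\cos\pi\alpha_1&(-1)^n\cos\pi\alpha_0\\
-\cos\pi\alpha_1&1&-\cos\pi\alpha_2\\
(-1)^n\cos\pi\alpha_0&-\cos\pi\alpha_2&1
\end{pmatrix}.$$
Its leading principal minors are $1$, $\sin^2\pi\alpha_1$ and $1-\Sigma$.
If $f$ is spherical, the $e_j$ lie in the Euclidean space $\tau=0$, so $1-\Sigma\geq0$.
If $\Sigma<1$, the matrix is positive definite, so the orthogonal complement of the $e_j$ is
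a timelike line. The map $\phi\circ f$ is spherical exactly when $\phi$ takes this
line to the $\tau$-axis. \hfill$\Box$

\medskip\noindent
{\bf 3.} Direct computation gives $Lz^j=r_jz^{j-1}+q_jz^j+p_{j+1}z^{j+1}$, where
\begin{gather*}
r_j=aj(j-n),\qquad p_j=(j-u)(j-v),\\
q_j=-j\bigl((j-n)(1+a)+a(1-\beta_0)+1-\beta_2\bigr).
\end{gather*}
Logarithms at $0$ are absent if and only if there is a solution $\sum c_jz^j$ with $c_0=1$,
that is, a solution of
$$r_{j+1}c_{j+1}=(\lambda-q_j)c_j-p_jc_{j-1},\qquad j\geq0,\quad c_{-1}=0,\quad c_0=1.$$
Define monic polynomials $D_j(\lambda)$ of degree $j$ by
\begin{equation}\label{rec}
D_0=1,\quad D_1=\lambda-q_0,\quad D_{j+1}=(\lambda-q_j)D_j-b_jD_{j-1},
\end{equation}
where $b_j=r_jp_j$. The only vanishing number among $r_1,r_2,\ldots$ is $r_n$. Hence
$c_j=D_j/(r_1\cdots r_j)$ for $j<n$, the equation with $j=n-1$ becomes $D_n(\lambda)=0$, and the
subsequent equations can always be solved. Together with Lemma \ref{schwarz} and
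Proposition \ref{gram}, this proves

\begin{prop}\label{bijection}
Let $\Sigma<1$. For each choice of the signs of $\beta_0$ and $\beta_2$, the spherical
quadrilaterals with the given angles and modulus are in one-to-one correspondence with the
distinct real zeros of $D_n$.
\end{prop}

\section{Real zeros and Sturm sequences}\label{sec:sturm}

The following lemma is a form of Sturm's theorem on the Cauchy index
\cite[Chapter XV]{Gant}. It counts distinct zeros, as Proposition \ref{bijection} requires.

\begin{lemma}\label{sturm}
Let $D_0,\ldots,D_n$ be defined by (\ref{rec}), with any real $q_j$ and any real $b_j\neq0$.
If $N$ of the products $b_1\cdots b_j$, $1\leq j\leq n-1$, are negative, then $D_n$ has at least
$n-2N$ distinct real zeros.
\end{lemma}

\noindent{\em Proof.}
Put $\epsilon_0=1$ and $\epsilon_j=\sgn(b_1\cdots b_j)$. Away from the zeros of the $D_j$, define
$$V(\lambda)=\sum_{j=0}^{n-1}\epsilon_j\sgn\bigl(D_j(\lambda)D_{j+1}(\lambda)\bigr),
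\qquad\lambda\in\R.$$
Then $V(\pm\infty)=\pm(n-2N)$. Two consecutive polynomials have no common zero, because by
(\ref{rec}) it would be a zero of $D_0$. If $D_j(\lambda_0)=0$ and $0<j<n$, then
$D_{j+1}(\lambda_0)=-b_jD_{j-1}(\lambda_0)\neq0$. So the two terms of $V$ which contain $D_j$
cancel each other near $\lambda_0$. Thus $V$ can jump only at the zeros of $D_n$, and by at most
$2$ at each of them. \hfill$\Box$

\section{Choice of the exponents and the lower estimate}\label{sec:count}

Since $a<0$, we have $r_j>0$ for $1\leq j\leq n-1$. For these $j$, the sign of $b_j$ is that of
$p_j$, which is negative exactly when $u<j<v$. The interval $(u,v)$ has length $\alpha_1$, and its
position depends on the signs of $\beta_0$ and $\beta_2$. To relate it to $\Sigma$, put
$$F(s)=\cos\pi\alpha_1-\cos\pi(n+s)=2\sin\pi u\,\sin\pi v.$$
This is an even function of $s$, and
\begin{equation}\label{factor}
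\begin{aligned}
\Sigma-1&=\bigl(\cos\pi\alpha_1-(-1)^n\cos\pi\alpha_0\cos\pi\alpha_2\bigr)^2
-\sin^2\pi\alpha_0\sin^2\pi\alpha_2\\
&=F(\alpha_0+\alpha_2)\,F(\alpha_0-\alpha_2).
\end{aligned}
\end{equation}
So $\Sigma<1$ means that the last two factors have opposite signs.
In particular, $u$ and $v$ are then not integers, and $p_j\neq0$ for all $j$, for every choice of signs.

\begin{lemma}\label{signs}
If $\Sigma<1$, the signs of $\beta_0$ and $\beta_2$ can be chosen so that the number $N$ of
negative products $p_1\cdots p_j$, $1\leq j\leq n-1$, satisfies
$$2N\leq\min(n,\,1+[\alpha_1],\,\delta).$$
\end{lemma}

\noindent{\em Proof.}
{\em Case 1: $n>[\alpha_0]+[\alpha_1]+[\alpha_2]$.} Here the minimum is $1+[\alpha_1]$.
By (\ref{factor}), one of the choices $s=\alpha_0+\alpha_2$ and $s=|\alpha_0-\alpha_2|$ gives
$F(s)>0$. For this choice $\sin\pi u$ and $\sin\pi v$ have the same sign, so $(u,v)$ contains an
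even number $2l$ of integers. As $v-u=\alpha_1$, we have $2l\leq1+[\alpha_1]$.
These integers are positive, because $s\geq0$ and $n>\alpha_1$ imply $u>0$.
The product $p_1\cdots p_j$ is negative only when $j$ is the first, the third, \dots, or the
$(2l-1)$-st of them. Hence $N\leq l$.

\smallskip
{\em Case 2: $n\leq[\alpha_0]+[\alpha_1]+[\alpha_2]$.} Here the minimum is $\min(n,\delta)$.
Choose $s=\alpha_0+\alpha_2$. Then $v>n$, so the negative numbers among $p_1,\ldots,p_{n-1}$ are the
last $k$ of them, for some $k\leq n-1$. If $k=0$, then $N=0$. Otherwise
$2N\leq k+1\leq n$, and it remains to show that $k+1\leq\delta$.

Let $x_j$ be the fractional part of $\alpha_j$, and let $M=n+[\alpha_1]-[\alpha_0]-[\alpha_2]$.
The inequality $n-k>u$ reads
$$2k<M+x_1-x_0-x_2,$$
so $2k\leq M$. Suppose that $2k=M$. Then $x_0+x_2<x_1<1$, and since $M$ is even,
$$(-1)^{[\alpha_1]}F(\alpha_0\pm\alpha_2)=\cos\pi x_1-\cos\pi(x_0\pm x_2)<0$$
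for both signs. By (\ref{factor}), this contradicts $\Sigma<1$. Thus $2k\leq M-1$, that is,
$k+1\leq(M+1)/2=\delta$. \hfill$\Box$

\begin{thm}\label{main}
Let $\alpha_3=n$ be a positive integer, and let $\alpha_0,\alpha_1,\alpha_2$ be positive
non-integers such that $\Sigma<1$. For every modulus, the number of pairwise non-isometric
spherical quadrilaterals with these angles is at most $n$ and at least
$$n-2\left[\min\left(\frac n2,\,\frac{1+[\alpha_1]}2,\,\frac\delta2\right)\right].$$
\end{thm}

\noindent{\em Proof.}
Choose the signs as in Lemma \ref{signs}. The polynomial $D_n$ has degree $n$, and by
Lemma \ref{sturm} it has at least $n-2N$ distinct real zeros.
Since $N$ is an integer, it does not exceed the integer part in the statement.
Proposition \ref{bijection} completes the proof. \hfill$\Box$

\begin{example}
{\rm The example of \cite[section 2]{EGT} has $n=4$, $\alpha_0=\alpha_1=1/2$ and $\alpha_2=3/2$.
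With both exponents positive, as in that paper, $(u,v)=(11/4,13/4)$. Then $N=1$, and only two
quadrilaterals are detected. With $\beta_0=-1/2$ we get $(u,v)=(9/4,11/4)$ and $N=0$, so there are
four quadrilaterals for every modulus.}
\end{example}

\section{The exceptional case}\label{sec:exceptional}

By Proposition \ref{gram}, there are no spherical quadrilaterals with $\Sigma>1$. We finish with the
remaining case, which shows that the hypothesis of Theorem \ref{main} is necessary whenever
(\ref{bound}) is positive. The statement is contained in \cite[Theorem 2.3]{EGT}. The use of the
logarithmic derivative is standard in this situation, see \cite{E}.

\begin{prop}
If $\Sigma=1$, spherical quadrilaterals with the given angles exist for at most finitely many
values of $a$.
\end{prop}

\noindent{\em Proof.}
For such a quadrilateral, the vectors $e_0,e_1,e_2$ lie in the space $\tau=0$ and are linearly
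dependent. So after a rotation all three circles pass through $0$ and $\infty$. Then $df/f$ is real on
the sides and extends by reflection to a rational differential with simple poles.
The non-integer corners are mapped to $0$ or $\infty$, so they are poles with residues
$\pm\alpha_j$. A differential with three or more poles must have a zero, and the only possible zero is
$a_3$, of order $n-1$. Hence there are $n+1$ poles, and those other than the corners have residues
$\pm1$.

In the coordinate $w=1/z$, denote the poles by $w_0=1$, $w_1=0$, $w_2=1/a$, $w_3,\ldots,w_n$,
and their residues by $\rho_0,\ldots,\rho_n$. The zero at $w=\infty$ gives
$$\sum_{j=0}^n\rho_jw_j^k=0,\qquad 1\leq k\leq n-1.$$
The Jacobian of this system with respect to $w_2,\ldots,w_n$ is a non-zero multiple of their
Vandermonde determinant, so our solution is isolated. A polynomial system has finitely many isolated
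solutions, and there are finitely many choices of the $\rho_j$. \hfill$\Box$

\end{document}
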